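\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gain}{gain}

\title{Bounds for the Sidon Subset Problem for $(4,5)$-Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a problem of Erd\H{o}s on sets that are locally close to being Sidon. A set of real numbers is a $(4,5)$-set if any four of its elements determine at least five distinct differences, and the problem asks for the largest $c_*$ such that every $(4,5)$-set of size $n$ has a Sidon subset of size at least $c_*n$. The best known bounds, due to Ma and Tang, are $\frac{9}{17}\le c_*\le\frac47$. We improve both, proving that $\frac{8}{15}\le c_*\le\frac59$. The upper bound comes from an explicit self-similar set, and the lower bound from a new inequality for transversals of linear triple systems. We do not determine $c_*$; we conjecture that it equals $\frac59$.
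\end{abstract}

\section{Introduction}

\subsection{History of Sidon subset problems}

A set $S\subseteq\RR$ is \emph{Sidon} if the sums $x+y$ with $x,y\in S$ and $x\le y$ are all distinct. Koml\'os, Sulyok, and Szemer\'edi \cite{KSS75} proved that any $n$ integers contain a Sidon set of size $\Omega(\sqrt n)$, and an interval shows that this order is best possible.

Larger Sidon subsets exist when the ambient set is already almost Sidon. For example, Alon and Erd\H{o}s \cite{AE85} showed that if every sum has a bounded number of representations, then there is a Sidon subset of size $\Omega(n^{2/3})$. S\'ark\"ozy and S\'os asked about \emph{weak Sidon} sets, in which only the sums of two distinct elements have to be distinct. Ma and Tang \cite{MT26} recently showed that the answer in that case is exactly $\lceil\frac{n+1}{2}\rceil$.

\subsection{A Sidon subset problem for $(4,5)$-sets}

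Four elements of a Sidon set determine six distinct positive differences. We say $A\subseteq\RR$ is a \emph{$(4,5)$-set} if any four of its elements determine at least five. Let $h(A)$ be the size of a largest Sidon subset of $A$, and let $f(n)$ be the minimum of $h(A)$ over all $(4,5)$-sets of size $n$.

Erd\H{o}s \cite{Erd97} asked for the largest constant $c_*$ such that $f(n)\ge c_*n$ for all $n$; this is Problem 757 in Bloom's list \cite{Blo}. Ma and Tang \cite{MT26} showed that $f(n)/n$ converges to $c_*$.

\subsection{Previous bounds}

Erd\H{o}s and S\'os observed that $c_*\ge\frac12$. Gy\'arf\'as and Lehel \cite{GL95} then proved that
\[\frac12+\frac{1}{141\cdot76}\le c_*\le\frac35,\]
after translating the problem into one about hypergraphs. We use the same translation, so we describe it here.

All hypergraphs in this paper are $3$-uniform. A hypergraph is \emph{linear} if any two edges share at most one vertex. A \emph{transversal} is a set of vertices meeting every edge. We write $n(H)$, $m(H)$, and $\tau(H)$ for the number of vertices, the number of edges, and the minimum size of a transversal. The hypergraph $F_7$ has seven vertices and five edges: two \emph{rows} $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and three \emph{spokes} $\{z,a_i,b_i\}$ through the \emph{apex} $z$. For $A\subseteq\RR$, let $H(A)$ be the hypergraph on $A$ whose edges are the $3$-term arithmetic progressions.

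\begin{lemma}[Gy\'arf\'as and Lehel \cite{GL95}; see also \cite{MT26}]\label{lem:gl}
Let $A$ be a $(4,5)$-set of size $n\ge2$. Then $H(A)$ is linear, contains no copy of $F_7$, and has at most $n-2$ edges. Moreover, $h(A)=n-\tau(H(A))$.
\end{lemma}

Henning and Yeo \cite{HY21} proved that every linear $F_7$-free hypergraph satisfies
\begin{equation}\label{eqn:hy}
17\tau(H)\le5n(H)+3m(H).
\end{equation}
Ma and Tang \cite{MT26} combined this with Lemma \ref{lem:gl} to get $c_*\ge\frac9{17}$. They also found a $(4,5)$-set with $14$ elements and $h(A)=8$, which gives $c_*\le\frac47$.

\subsection{Our results}

We improve both bounds, and we begin with the consequences for Erd\H{o}s's problem.

\begin{corollary}\label{cor:constant}
We have $\frac{8}{15}\le c_*\le\frac59$.
\end{corollary}

This narrows the range for $c_*$ from about $[0.529,0.571]$ to about $[0.533,0.556]$. It falls short of determining $c_*$, although our bounds do meet at several small values of $n$.

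\begin{corollary}\label{cor:exact}
For $0\le t\le4$, we have $f(9t+3)=5t+2$.
\end{corollary}

Both corollaries come from the next two theorems.

\begin{theorem}\label{thm:upper}
For every $t\ge0$, there is a $(4,5)$-set $A$ with $|A|=9t+3$ and $h(A)\le5t+2$.
\end{theorem}

The set in Theorem \ref{thm:upper} is a chain of blocks of nine points. Each block imitates $F_7$, with the help of two points that it passes to the next block. A transversal can save a point in one block only by spending an extra point in the next. The weak Sidon sets in \cite{MT26} pass a penalty along a chain of pairs in a similar way, and the device by which we imitate $F_7$ can also be seen in the $14$-element example there. Our contribution is to link such imitations so that each costs only nine points, and to realize the whole chain in $\RR$.

\begin{theorem}\label{thm:lower}
Every $(4,5)$-set $A$ of size $n\ge2$ satisfies $h(A)\ge\frac{8n+6}{15}$.
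\end{theorem}

To prove Theorem \ref{thm:lower}, we replace \eqref{eqn:hy} with the following inequality. It has extra hypotheses on the degrees, but its conclusion is stronger whenever it applies.

\begin{theorem}\label{thm:transversal}
Let $H$ be a linear $F_7$-free hypergraph with maximum degree at most $3$ and no $3$-regular component. Then $15\tau(H)\le4n(H)+3m(H)$.
\end{theorem}

Section \ref{sec:upper} contains the proof of Theorem \ref{thm:upper}, and Section \ref{sec:lower} contains the proofs of Theorems \ref{thm:lower} and \ref{thm:transversal}. We derive the corollaries and discuss the remaining gap in Section \ref{sec:consequences}.

\section{Proof of Theorem \ref{thm:upper}: An upper bound on $f(n)$}\label{sec:upper}

Our set consists of the images of nine integers under the iterates of an affine map. There are two things to check: that it has no additive relations besides the intended progressions, and that these progressions are expensive to cover. We state these as lemmas in Subsection \ref{subsec:up-setup}, and prove them in Subsections \ref{subsec:relations} and \ref{subsec:block}.

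\subsection{Setup}\label{subsec:up-setup}

Let
\[Z=\{-37,-4,0,19,29,37,38,39,78\}\qquad\text{and}\qquad\varphi(x)=\frac{230}{33}(x+4)-93,\]
and let $A_\infty=\bigcup_{i\ge0}\varphi^i(Z)$. We split $Z$ into the pair $P=\{-4,29\}$ and the set $K=Z\setminus P$. Note that $\varphi(P)=\{-93,137\}$. We call the nine-element set $B=K\cup\varphi(P)$ a \emph{block}.

The set $P\cup B$ contains the following nine progressions, which we call \emph{basic}:
\begin{align}
&\{37,38,39\},\quad\{0,19,38\},\quad\{-37,0,37\},\quad\{0,39,78\},\label{eqn:inner}\\
&\{-93,-37,19\},\quad\{19,78,137\},\label{eqn:out}\\
&\{-37,-4,29\},\quad\{19,29,39\},\quad\{-4,37,78\}.\label{eqn:in}
\end{align}
No two of them share two points. The four in \eqref{eqn:inner} would form a copy of $F_7$ with apex $0$ if we added the row $\{-37,19,78\}$. This row is not a progression, and the two progressions in \eqref{eqn:out} stand in for it. The three in \eqref{eqn:in} attach the block to $P$.

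\begin{lemma}\label{lem:relations}
The sets $\varphi^i(Z)$ for $i\ge0$ are pairwise disjoint. If $x_1,x_2,x_3,x_4\in A_\infty$ satisfy $x_1+x_2=x_3+x_4$ and $\{x_1,x_2\}\ne\{x_3,x_4\}$, then $\{x_1,x_2,x_3,x_4\}=\varphi^i(Q)$ for some $i\ge0$ and some basic progression $Q$.
\end{lemma}

\begin{lemma}\label{lem:block}
Suppose that $T\subseteq\RR$ meets every basic progression. Let $\eps=1$ if $T\cap P=\emptyset$ and $\eps=0$ otherwise, and define $\eps'$ in the same way for $\varphi(P)$. Then $|T\cap B|\ge4+\eps-\eps'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first check that $A_\infty$ is a $(4,5)$-set. By Lemma \ref{lem:relations}, every coincidence between two differences comes from one of the progressions $\varphi^i(Q)$. Two of these with the same $i$ share at most one point. The same holds for different values $i<j$, since $\varphi^i(Q)$ has at most one point outside $\varphi^i(Z)$, while $\varphi^j(Q')$ has no point inside it. So any four elements contain at most one progression, and hence determine at least five differences.

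Now let
\[A=P\cup B\cup\varphi(B)\cup\dots\cup\varphi^{t-1}(B)\cup\{\varphi^t(-37)\}.\]
This is a subset of $A_\infty$, and the union is disjoint, so $|A|=9t+3$. Let $S$ be a Sidon subset of $A$. Then $T=A\setminus S$ meets every progression in $A$. For $0\le i\le t$, let $\eps_i=1$ if $T$ misses $\varphi^i(P)$, and let $\eps_i=0$ otherwise.

We have $|T\cap P|\ge1-\eps_0$. For $i<t$, Lemma \ref{lem:block} applied to $\varphi^{-i}(T)$ gives $|T\cap\varphi^i(B)|\ge4+\eps_i-\eps_{i+1}$. Finally, if $\eps_t=1$ then $T$ contains $\varphi^t(-37)$, because it meets $\varphi^t(\{-37,-4,29\})$. Adding these contributions gives
\[|T|\ge(1-\eps_0)+\sum_{i=0}^{t-1}(4+\eps_i-\eps_{i+1})+\eps_t=4t+1,\]
so $|S|\le5t+2$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:relations}}\label{subsec:relations}

We work in the ring $R=\ZZ[\frac1{33}]$, where $R/230R\cong\ZZ/230\ZZ$. The map $\varphi$ sends every element of $R$ to an element of $R$ congruent to $-93$ modulo $230$. So all the sets $\varphi^i(Z)$ with $i\ge1$ collapse to a single residue, and this reduces the lemma to inspecting Table \ref{tab:diffs}.

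\begin{table}[ht]
\centering
\begin{tabular}{r|rrrrrrrr}
 & $-4$ & $0$ & $19$ & $29$ & $37$ & $38$ & $39$ & $78$\\\hline
$-37$ & \textbf{33} & \textbf{37} & 56 & 66 & 74 & 75 & 76 & 115\\
$-4$ & & 4 & 23 & \textbf{33} & \textbf{41} & 42 & 43 & 82\\
$0$ & & & \textbf{19} & 29 & \textbf{37} & 38 & \textbf{39} & 78\\
$19$ & & & & \textbf{10} & 18 & \textbf{19} & 20 & 59\\
$29$ & & & & & 8 & 9 & \textbf{10} & 49\\
$37$ & & & & & & \textbf{1} & 2 & \textbf{41}\\
$38$ & & & & & & & \textbf{1} & 40\\
$39$ & & & & & & & & \textbf{39}
\end{tabular}
\caption{The positive differences of $Z$. Each of the seven values in bold occurs twice, and comes from a progression in \eqref{eqn:inner} or \eqref{eqn:in}. Every other value occurs once.}
\label{tab:diffs}
\end{table}

\begin{proof}[Proof of Lemma \ref{lem:relations}]
No element of $Z$ is congruent to $-93$, so $Z$ is disjoint from $\varphi^i(Z)$ for all $i\ge1$. The first statement follows since $\varphi$ is injective.

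Affine bijections preserve the equation $x_1+x_2=x_3+x_4$. After applying a power of $\varphi^{-1}$, we may therefore assume that at least one of the four terms lies in $Z$. Every term outside $Z$ is congruent to $-93$. We split into cases by the number of such terms.
\begin{itemize}
\item If there are none, then $x_1-x_3=x_4-x_2$ is a repeated difference in $Z$, and Table \ref{tab:diffs} shows that the terms form a basic progression.

\item Suppose there is one, say $x_1$. Then $x_2-x_4\equiv x_3+93$, and $|x_2-x_4|\le115$. As $x_3$ runs through $Z$ in increasing order, this forces $x_2-x_4$ to equal
\[56,\ 89,\ 93,\ 112,\ -108,\ -100,\ -99,\ -98,\ -59,\]
respectively. Only $56$ and $59$ appear in the table. So $(x_2,x_3,x_4)$ is $(19,-37,-37)$ or $(19,78,78)$, and $x_1$ is $-93$ or $137$. These are the progressions in \eqref{eqn:out}.

\item Suppose there are two. If they are on opposite sides, say $x_1$ and $x_3$, then $x_2\equiv x_4$. This gives $x_2=x_4$ and $x_1=x_3$, which was excluded. If they are $x_1$ and $x_2$, then $x_3+x_4\equiv44$. This sum lies in $[-74,156]$, so it equals $44$. But $44-Z=\{81,48,44,25,15,7,6,5,-34\}$ is disjoint from $Z$.

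\item If there are three, then the remaining term is congruent to $-93$, which is impossible.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Lemma \ref{lem:block}}\label{subsec:block}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Let $F$ be the copy of $F_7$ on $K$ formed by \eqref{eqn:inner} and the row $\{-37,19,78\}$. If $T$ meets this row, let $T'=T\cap K$. Otherwise $T$ contains both $-93$ and $137$ by \eqref{eqn:out}, and we let $T'=(T\cap K)\cup\{19\}$. In both cases $T'$ is a transversal of $F$, and
\[|T\cap B|\ge|T'|+1-\eps'.\]
So it is enough to show that $|T'|\ge3+\eps$.

If $T'$ contains the apex, it needs two more points for the two rows. If it does not, it needs a point for each of the three spokes. Thus $|T'|\ge3$.

Suppose that $\eps=1$ and $|T'|=3$. By \eqref{eqn:in}, the set $T'$ then consists of $-37$, one of $19$ and $39$, and one of $37$ and $78$. To meet $\{0,19,38\}$ it must contain $19$, and then to meet $\{0,39,78\}$ it must contain $78$. But $\{-37,19,78\}$ misses $\{37,38,39\}$, a contradiction.
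\end{proof}

\section{Proof of Theorems \ref{thm:lower} and \ref{thm:transversal}: A lower bound on $f(n)$}\label{sec:lower}

As in the work of Chv\'atal and McDiarmid \cite{CM92} and of Henning and Yeo \cite{HY21}, we argue by induction, choosing a few vertices for the transversal and accounting for what they remove. We strengthen the statement so that vertices of degree $1$ give a bonus, and this bonus pays for choosing a vertex of degree $3$. Subsection \ref{subsec:low-setup} sets up the induction, Subsection \ref{subsec:leaves} treats hypergraphs with a vertex of degree $1$, and Subsection \ref{subsec:no-leaves} treats the rest.

\subsection{Setup}\label{subsec:low-setup}

We first explain why the hypergraph inequality is all we need.

\begin{proof}[Proof of Theorem \ref{thm:lower}, assuming Theorem \ref{thm:transversal}]
Starting from $H(A)$, delete a vertex of degree at least $4$, along with its edges, for as long as there is one. Each deletion lowers $\tau$ by at most $1$ and lowers $4n+3m$ by at least $16$. What remains is $H(A')$ for some $A'\subseteq A$. It has no $3$-regular component, since the vertices of such a component would form a $(4,5)$-set with as many progressions as elements, contrary to Lemma \ref{lem:gl}. So Theorem \ref{thm:transversal} applies to $H(A')$, and we get
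\[15\tau(H(A))\le4n+3m(H(A))\le7n-6.\]
Hence $h(A)=n-\tau(H(A))\ge\frac{8n+6}{15}$.
\end{proof}

Let $\cH$ be the class of hypergraphs satisfying the hypotheses of Theorem \ref{thm:transversal}. Define the \emph{slack} of $H$ to be
\[s(H)=4n(H)+3m(H)-15\tau(H).\]
Two vertices are \emph{adjacent}, or \emph{neighbors}, if they lie in a common edge. An edge is \emph{isolated} if it meets no other edge. A \emph{leaf} is a vertex of degree $1$ whose edge is not isolated. Theorem \ref{thm:transversal} is contained in the following statement.

\begin{proposition}\label{prop:slack}
If $H\in\cH$ has $\lambda$ leaves, then $s(H)\ge\min(\lambda,2)$.
\end{proposition}

Given a nonempty set $T$ of vertices, we say $T$ \emph{frees} a vertex $v\notin T$ if every edge containing $v$ meets $T$. Let $H\ominus T$ be obtained by deleting $T$, the edges meeting $T$, and the freed vertices. If $H\in\cH$, then $H\ominus T\in\cH$, because a $3$-regular component of $H\ominus T$ would also be a component of $H$. Since $\tau(H)\le\tau(H\ominus T)+|T|$, we have
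\begin{equation}\label{eqn:gain}
s(H)\ge s(H\ominus T)+\gain(T),
\end{equation}
where
\[\gain(T)=3\cdot\#\{\text{edges meeting }T\}+4\cdot\#\{\text{vertices freed by }T\}-11|T|.\]
The following values will be used repeatedly.
\begin{center}
\begin{tabular}{l|rrrrrr}
$|T|$ & 1 & 1 & 1 & 2 & 2 & 3\\
edges met & 3 & 3 & 2 & 4 & 5 & 8\\
vertices freed & 0 & 1 & 2 & 3 & 2 & 2\\\hline
gain & $-2$ & 2 & 3 & 2 & 1 & $-1$
\end{tabular}
\end{center}

\subsection{Hypergraphs with a leaf}\label{subsec:leaves}

Throughout this subsection, we fix $G\in\cH$ with $s(G)\le1$, and we assume that Proposition \ref{prop:slack} holds for all members of $\cH$ with fewer vertices than $G$. By \eqref{eqn:gain}, no set has gain at least $2$ in $G$, and if $\gain(T)=1$ then $G\ominus T$ has no leaf.

The first lemma describes the surroundings of a leaf. Its last part uses the standard operation of folding a vertex of degree $2$, familiar from algorithms for vertex covers.

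\begin{lemma}\label{lem:leaf}
Let $j$ be a leaf of $G$, and let $\{j,x,y\}$ be its edge.
\begin{enumerate}[(i)]
\item\label{item:deg} Both $x$ and $y$ have degree $2$. Their other edges $e_x=\{x,a,b\}$ and $e_y=\{y,c,d\}$ contain no vertex of degree $1$.
\item\label{item:shared} If $e_x$ and $e_y$ share a vertex, then it has degree $3$.
\item\label{item:cross} There is no \emph{cross edge}, meaning an edge that meets both $\{a,b\}\setminus\{c,d\}$ and $\{c,d\}\setminus\{a,b\}$.
\item\label{item:fold} For a $3$-element set $t\subseteq\{a,b,c,d\}$, let $G_t$ be obtained by deleting $j$, $x$, $y$ and their edges, and adding the edge $t$. Then $t$ is an edge of a copy of $F_7$ in $G_t$ or of a $3$-regular component of $G_t$. The first alternative holds for at least one choice of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{item:deg}, if $x$ has degree $3$ then $\{x\}$ frees $j$ and has gain at least $2$. If $y$ has degree $1$, then $x$ has degree at least $2$ and frees $j$ and $y$, so $\{x\}$ has gain at least $3$. By symmetry, both have degree $2$. If $a$ has degree $1$, then $\{x\}$ frees $j$ and $a$ and again has gain at least $3$, and the same argument applies to $b$, $c$, and $d$.

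For \ref{item:shared}, suppose that $a=c$ has degree $2$. Then $b\ne d$ by linearity. The set $\{x,d\}$ meets $\{j,x,y\}$, $e_x$, $e_y$, and another edge at $d$, and it frees $j$, $y$, and $a$. So it has gain at least $2$.

For \ref{item:cross}, suppose that a cross edge $e$ contains $b\notin e_y$ and $d\notin e_x$. Let $T=\{y,b\}$. If $d$ has degree $2$, then $T$ meets at least four edges and frees $j$, $x$, and $d$, so it has gain at least $2$. By symmetry, a cross edge can therefore only join vertices of degree $3$.

So $b$ and $d$ have degree $3$. Now $T$ meets five edges and frees $j$ and $x$, so $G\ominus T$ has no leaf. The only edge at $d$ in $G\ominus T$ is its third edge $\{d,g,g'\}$, which must then be isolated in $G\ominus T$. Neither $g$ nor $g'$ has degree $1$ in $G$, by \ref{item:deg} applied to that vertex. So each lies in a deleted edge, which by linearity is $e_x$ or the third edge of $b$, and they do not lie in the same one. Thus one of them is $a$, and $a$ has degree $2$. Also $a\notin e_y$ by linearity. This makes $\{d,g,g'\}$ a cross edge at a vertex of degree $2$, a contradiction.

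For \ref{item:fold}, note that $G_t$ is linear by \ref{item:cross} and has maximum degree at most $3$. A transversal of $G_t$ meets $\{a,b\}$ or $\{c,d\}$, and adding $y$ or $x$ respectively gives a transversal of $G$. Hence $s(G)\ge s(G_t)+3$. So $G_t\notin\cH$, which means that it has a copy of $F_7$ or a $3$-regular component. Either one must use $t$, as $G\in\cH$.

Suppose that $t$ lies in a $3$-regular component for every choice of $t$. Then $a$, $b$, $c$, $d$ are distinct, since a shared vertex has degree $2$ in $G_t$. Let $G_0$ be the result of deleting $j$, $x$, $y$ and their edges from $G$. In $G_0$ the vertices $a$, $b$, $c$, $d$ have degree $2$, and all other vertices in their components have degree $3$. No two of the four lie in the same component of $G_0$, as we could otherwise choose $t$ to omit one of those two. So the degrees in the component of $a$ sum to $2$ modulo $3$, which is impossible in a $3$-uniform hypergraph.
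\end{proof}

\begin{lemma}\label{lem:one-leaf}
If $G$ has a leaf, then it has exactly one, and $s(G)=1$.
\end{lemma}

\begin{proof}
Let $j$ be a leaf, with notation as in Lemma \ref{lem:leaf}. We find a set $T$ of gain at least $1$ in one of two ways.
\begin{enumerate}[(a)]
\item\label{item:direct} Suppose that some vertex lying in exactly one of $e_x$ and $e_y$ has degree $3$, say $b\in e_x$. Then $T=\{y,b\}$ meets five edges and frees $j$ and $x$.
\item\label{item:apex} Otherwise, choose $t$ so that it is an edge of a copy of $F_7$ in $G_t$. All vertices of $t$ have degree $2$ in $G_t$, so $t$ is a row. Let $z$ be the apex; its three spokes are edges of $G$, so it lies outside $e_x\cup e_y$. The set $t$ has a vertex in $e_x\setminus e_y$, say $b$. Then $T=\{x,z\}$ meets five edges and frees $j$ and $b$.
\end{enumerate}
In both cases \eqref{eqn:gain} gives $s(G)\ge1$, so $s(G)=1$.

Now suppose that $j'$ is a second leaf, with edge $\{j',x',y'\}$. By Lemma \ref{lem:leaf}\ref{item:deg}, this edge is disjoint from $\{j,x,y\}$. If $e_{x'}=e_y$, then $\{y,y'\}$ meets four edges and frees $j$, $j'$, and $x'$, which gives gain at least $2$. So by symmetry the four edges $e_x$, $e_y$, $e_{x'}$, $e_{y'}$ are distinct.

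The set $T$ cannot free $j'$, since its gain would then be at least $5$. Also, $j'$ cannot be a leaf of $G\ominus T$. So $\{j',x',y'\}$ is isolated in $G\ominus T$, which means that both $e_{x'}$ and $e_{y'}$ contain the vertex of degree $3$ in $T$.

In case \ref{item:apex}, this puts $x'$ and $y'$ on two spokes at $z$. They are not in $t$, because they lie in neither $e_x$ nor $e_y$. So both are in the other row, and by linearity that row is $\{j',x',y'\}$. This is impossible, as $j'$ has degree $1$.

So we are in case \ref{item:direct}, and $b\in e_{x'}\cap e_{y'}$. Exchanging the roles of the two leaves, we also find a vertex $b'\in e_x\cap e_y$ that lies in exactly one of $e_{x'}$ and $e_{y'}$. Then $b\ne b'$, and both vertices lie in $e_x$ and in one of $e_{x'}$ and $e_{y'}$. This contradicts linearity.
\end{proof}

\subsection{Proof of Proposition \ref{prop:slack}}\label{subsec:no-leaves}

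Suppose that the proposition is false, and let $H$ be a counterexample with as few vertices as possible. Slack is additive over components, so $H$ is connected. A single vertex has slack $4$ and a single edge has slack $0$, so $H$ is neither of these. We have $s(H)\le1$, so Lemma \ref{lem:one-leaf} shows that $H$ has no leaf. Thus every vertex has degree $2$ or $3$, and $s(H)<0$.

For a vertex $v$ of degree $3$, write $H-v=H\ominus\{v\}$. By \eqref{eqn:gain} we have $s(H-v)\le1$. So Lemma \ref{lem:leaf} applies to $H-v$, and $H-v$ has at most one leaf.

\begin{claim}\label{claim:nbr}
Every vertex of degree $3$ has at most one neighbor of degree $2$.
\end{claim}

\begin{proof}
The neighbors of $v$ with degree $2$ are exactly the vertices of degree $1$ in $H-v$. If there are two of them, then one is not a leaf, so $H-v$ has an isolated edge $\{u_1,u_2,u_3\}$. The edges at $v$ then have the form $\{v,u_i,w_i\}$ for $i=1,2,3$.

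If $w_1$ has degree $3$, then $u_1$ is a leaf of $H-w_1$. The other edges of $u_2$ and $u_3$ share $v$, which has degree $2$ in $H-w_1$. This contradicts Lemma \ref{lem:leaf}\ref{item:shared}. So by symmetry every $w_i$ has degree $2$. At most one of them is a leaf of $H-v$, so $H-v$ has a second isolated edge. This edge can only be $\{w_1,w_2,w_3\}$, and we have found a copy of $F_7$.
\end{proof}

\begin{claim}\label{claim:not-2-reg}
The hypergraph $H$ is not $2$-regular.
\end{claim}

\begin{proof}
Suppose it is. Joining two edges of $H$ when they meet gives a cubic graph on $m=m(H)$ vertices, and $n(H)=3m/2$. If $\nu$ is the matching number of this graph, then $\tau(H)\le m-\nu$, so $s(H)\ge15\nu-6m$.

Let $X$ be any set of vertices of the graph. Each odd component left after removing $X$ sends an odd number of edges to $X$. Say that $o_1$ of them send one edge and $o_3$ send at least three. Then $3|X|\ge o_1+3o_3$, and $o_1\le m/5$ because a component of the first kind has at least five vertices. So $o_1+o_3-|X|\le\frac23o_1\le\frac{2m}{15}$. The Tutte--Berge formula gives $\nu\ge\frac{13m}{30}$, and so $s(H)\ge0$, a contradiction.
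\end{proof}

By Claim \ref{claim:nbr}, no edge has exactly two vertices of degree $2$. Since $H$ is connected and not regular, it has an edge $\{u,v,v'\}$ in which $u$ has degree $2$ and $v$ and $v'$ have degree $3$. Let $\{u,x,y\}$ be the other edge at $u$. Then $x$ and $y$ have the same degree, and $u$ is a leaf of both $H-v$ and $H-v'$.

\begin{claim}
Both $x$ and $y$ have degree $2$ in $H$.
\end{claim}

\begin{proof}
Otherwise both have degree $3$. By Lemma \ref{lem:leaf}\ref{item:deg}, each is then adjacent to both $v$ and $v'$. So in $H-v$ the edges $e_x$ and $e_y$ share $v'$, which has degree $2$ there. This contradicts Lemma \ref{lem:leaf}\ref{item:shared}.
\end{proof}

By Claim \ref{claim:nbr}, neither $x$ nor $y$ is adjacent to $v$ or $v'$. We apply Lemma \ref{lem:leaf} to the leaf $u$ of $G=H-v$, and write $e_x=\{x,a,b\}$ and $e_y=\{y,c,d\}$. A vertex shared by these edges would have degree $3$ and two neighbors of degree $2$, so $a$, $b$, $c$, $d$ are distinct. In $H$, the vertices $a$ and $b$ have the same degree, and so do $c$ and $d$.

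In each of the cases below, we find a set $T$ of three pairwise nonadjacent vertices of $H$, with degrees $3$, $3$, and $2$, that frees at least two vertices. Such a set has gain at least $-1$. We then show that $T$ frees a third vertex or that $H\ominus T$ has a leaf. Either conclusion gives $s(H)\ge0$ by \eqref{eqn:gain}, which is the contradiction we want. All degrees and adjacencies below refer to $H$ unless we say otherwise.

\medskip\noindent\textbf{Case 1: One of the two pairs, say $\{a,b\}$, consists of vertices of degree $2$.}
Let $t=\{a,b,c\}$. The component of $G_t$ containing $t$ is not $3$-regular, so $t$ is an edge of a copy of $F_7$. It is not a row, since the apex would then have the two neighbors $a$ and $b$ of degree $2$. So $t$ is a spoke and $c$ is the apex, and $H$ has edges
\[\{a,a_1,a_2\},\quad\{b,b_1,b_2\},\quad\{c,a_1,b_1\},\quad\{c,a_2,b_2\}.\]
The only neighbor of $c$ with degree $2$ is $y$, so $a_1$ has a third edge $e$. By linearity, some $w\in\{v,v'\}$ does not lie in $e$. The only neighbor of $w$ with degree $2$ is $u$, so $w$ is none of $a_1$, $a_2$, $b_1$, $b_2$, $d$. In particular, $w$ is not adjacent to $c$.

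Take $T=\{w,c,x\}$, which frees $u$ and $y$. Both $\{a,a_1,a_2\}$ and $e$ avoid $T$, while $e_x$ does not. So $a$ is a leaf of $H\ominus T$.

\medskip
In the remaining cases, $a$, $b$, $c$, $d$ all have degree $3$. By Claim \ref{claim:nbr}, so do all of their neighbors other than $x$ and $y$. By Lemma \ref{lem:leaf}\ref{item:fold} and symmetry, we may assume that $t=\{a,b,c\}$ is an edge of a copy of $F_7$ in $G_t$. The other four edges of this copy are edges of $H$ that avoid $u$, $x$, and $y$.

\medskip\noindent\textbf{Case 2: The edge $t$ is a row.}
Then $H$ has edges
\[\{z,a,a_1\},\quad\{z,b,b_1\},\quad\{z,c,c_1\},\quad\{a_1,b_1,c_1\}.\]
By Lemma \ref{lem:leaf}\ref{item:cross}, any edge of $H$ joining $c$ to $a$ or $b$ contains $v$. At most one edge contains both $c$ and $v$, so we may assume that $a$ is not adjacent to $c$.

Take $T=\{a,c,u\}$, which frees $x$ and $y$. Of the four edges above, exactly the second and the fourth avoid $T$. So $z$ is a leaf of $H\ominus T$.

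\medskip\noindent\textbf{Case 3: The edge $t$ is a spoke.}
Exchanging $a$ and $b$ if necessary, we may assume that the apex is not $b$. Write $\{a,c\}=\{p,q\}$, where $p$ is the apex. Then $H$ has edges
\[\{q,q_1,q_2\},\quad\{b,b_1,b_2\},\quad\{p,q_1,b_1\},\quad\{p,q_2,b_2\}.\]
The third edge at $p$ is $e_x$ or $e_y$, so $p$ is not adjacent to $q$. Again take $T=\{a,c,u\}$, which frees $x$ and $y$. The eight edges meeting $T$ are
\[\{u,x,y\},\quad e_x,\quad\{q,q_1,q_2\},\quad\{p,q_1,b_1\},\quad\{p,q_2,b_2\},\]
together with
\begin{equation}\label{eqn:three-edges}
\{u,v,v'\},\quad e_y,\quad\text{and the remaining edge at }q.
\end{equation}
Let $e=\{q_1,r_1,r_2\}$ be the third edge at $q_1$. If $e$ meets $T$, then $T$ also frees $q_1$. Otherwise $q_1$ is a leaf of $H\ominus T$, unless $e$ is isolated there.

So suppose that $e$ is isolated in $H\ominus T$. The edge $\{b,b_1,b_2\}$ avoids $T$, so it contains neither $r_1$ nor $r_2$. By linearity, neither of them is $q_2$. Hence all edges at $r_1$ and $r_2$ other than $e$ are among those in \eqref{eqn:three-edges}. Every vertex of those edges other than $u$ and $y$ has degree $3$, so each of $r_1$ and $r_2$ lies in two of the three. Then one of the three contains both $r_1$ and $r_2$, as does $e$, contradicting linearity.

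\medskip
This proves Proposition \ref{prop:slack}, and with it Theorems \ref{thm:transversal} and \ref{thm:lower}.\qed

\section{Discussion of consequences}\label{sec:consequences}

\subsection{The constant $c_*$}

\begin{proof}[Proof of Corollary \ref{cor:constant}]
Theorem \ref{thm:lower} and the trivial value $f(1)=1$ give $f(n)\ge\frac{8n}{15}$ for all $n$. Theorem \ref{thm:upper} gives $c_*\le\frac{5t+2}{9t+3}$ for all $t$, and this tends to $\frac59$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
For $n=9t+3$, the lower bound in Theorem \ref{thm:lower} equals $5t+2-\frac t5$. When $t\le4$, this rounds up to the upper bound in Theorem \ref{thm:upper}.
\end{proof}

\begin{remark}
Subsets of $(4,5)$-sets are $(4,5)$-sets, so Theorem \ref{thm:upper} gives $f(n)\le\frac{5n}9+5$ for all $n$. Our sets consist of rational numbers, so after scaling the same bound holds for sets of integers. The first of them with ratio below $\frac47$ has $t=3$, with $30$ elements and no Sidon subset of size $18$.
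\end{remark}

\subsection{The remaining gap}

We expect the construction to be the side that is sharp.

\begin{conjecture}
We have $c_*=\frac59$.
\end{conjecture}

By Lemma \ref{lem:gl}, it would suffice to prove that $\tau(H)\le\frac49n(H)$ for every linear $F_7$-free hypergraph in which any $k\ge2$ vertices span at most $k-2$ edges. We have not been able to prove this.

\begin{remark}
The reductions in Section \ref{sec:lower} cannot give a better constant through a different choice of weights. An inequality $\tau\le\alpha n+\beta m$ needs $3\alpha+\beta\ge1$ because of a single edge. At a vertex of degree $2$ whose surroundings are otherwise $3$-regular and free of short cycles, our argument chooses two vertices and removes three vertices and six edges, which needs $3\alpha+6\beta\ge2$. These two conditions force $\alpha+\beta\ge\frac7{15}$, with equality for the weights in Theorem \ref{thm:transversal}. To go further by this method, one would have to give additional credit for the vertices of degree $2$ that this step creates.
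\end{remark}

\end{document}
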